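\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amsthm, amsfonts}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\B}{\mathcal{B}}
\def\RR{\mathbb{R}}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the rate of convergence to self-similarity for
  Smoluchowski's equation with constant kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Ca\~nizo, Mischler and Mouhot proved that exponentially decaying
  solutions of the coagulation equation with constant kernel approach
  a self-similar profile in weighted Sobolev norms of any order, at
  the rate $t^{-\delta}$ for every $\delta<1$. We give a short proof
  of their theorem. It rests on one identity for the reciprocal of the
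  Laplace transform, together with Plancherel's theorem and the
  Gagliardo--Nirenberg inequality on an interval. The same argument
  reaches the optimal exponent $\delta=1$ and removes a regularity
  assumption on the initial datum.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The coagulation equation with constant kernel}

Consider a population of clusters which merge in pairs, at a rate that
does not depend on their sizes. The density $f(t,y)$ of clusters of
size $y>0$ at time $t$ obeys Smoluchowski's equation
\begin{equation}
  \label{eq:coag}
  \partial_t f(t,y)
  = \frac12 \int_0^y f(t,x) f(t,y-x)\,dx
  - f(t,y) \int_0^\infty f(t,x)\,dx .
\end{equation}
As in \cite{CMM}, a \emph{solution} is a nonnegative function in
$\mathcal{C}([0,\infty); L^1((1+y)\,dy))$ which satisfies the equation
in the sense of distributions. We write $f_0 := f(0,\cdot)$, and we
always assume that the mass $\rho := \int_0^\infty y f_0(y)\,dy$ is
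positive. For large times $f$ resembles a rescaled copy of the profile
\begin{equation*}
  g_\rho(y) := \frac{4}{\rho}\, e^{-2y/\rho}.
\end{equation*}
Ca\~nizo, Mischler and Mouhot \cite{CMM} found how fast this happens,
and the purpose of this paper is to give a short proof of their
result. Its first-order case reads as follows.

\begin{thm}
  \label{thm:intro}
  Let $f$ be a solution of eq.~\eqref{eq:coag} whose initial datum is
  locally absolutely continuous on $(0,\infty)$ and satisfies
  \begin{equation*}
    \int_0^\infty f_0'(y)^2\, y^4 e^{\nu y}\,dy < \infty
  \end{equation*}
  for some $\nu>0$. Then there are $\mu, K>0$ such that, for all $t>0$,
  \begin{gather}
    \label{eq:H1}
    \int_0^\infty
    \Big( \partial_y \big( t^2 f(t,ty) - g_\rho(y) \big) \Big)^2
    y^4 e^{\mu \min\{1,t\} y}\,dy
    \leq \frac{K^2}{(1+t)^2},
    \\
    \label{eq:sup}
    \sup_{y>0}\, y^2 \abs{t^2 f(t,ty) - g_\rho(y)} \leq \frac{K}{1+t}.
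  \end{gather}
\end{thm}

This is \cite[Theorem 1.1]{CMM}, with the rate $t^{-\delta}$,
$0<\delta<1$, replaced by the smaller quantity $(1+t)^{-1}$. The factor
$\min\{1,t\}$ does not appear in that statement. It is a necessary
correction, since with a fixed weight the integral may be infinite for
small $t$ (see Remark \ref{rem:sharp}).

Convergence without a rate had been proved by Kreer and Penrose
\cite{KP} and by Menon and Pego \cite{MP04,MP05} using the Laplace
transform, and by Lauren\c{c}ot and Mischler \cite{LM} using Liapunov
functionals. After \cite{CMM}, short proofs of a rate were found in
weaker distances and for more general data: Srinivasan \cite{S}
estimated distribution functions, and Ca\~nizo, Lods and Throm
\cite{CLT} estimated Laplace transforms on the positive real axis.
These distances do not control the density or its derivatives.
Ca\~nizo and Throm \cite{CT} treated perturbations of the constant
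kernel in weighted $L^1$ spaces by spectral methods. For the weighted
Sobolev norms considered here we know of no earlier proof other than
the one in \cite{CMM}.

\subsection{Self-similar variables}

The solution in self-similar variables is
\begin{equation}
  \label{eq:g}
  g(t,y) := e^{2t} f(e^t-1, e^t y).
\end{equation}
It has initial datum $f_0$, and eq.~\eqref{eq:coag} is equivalent to
\begin{equation*}
  \partial_t g = 2g + y\,\partial_y g + \frac12\, g*g - g \int_0^\infty g ,
\end{equation*}
for which $g_\rho$ is stationary. In \eqref{eq:g} the function
$f(t,\cdot)$ is viewed at the scale $1+t$, while Theorem
\ref{thm:intro} uses the scale $t$. To cover both we work with
\begin{equation}
  \label{eq:rescaled}
  f_{t,\tau}(y) := \tau^2 f(t,\tau y),
  \qquad t \geq 0, \quad \max\{1,t\} \leq \tau \leq 1+t .
\end{equation}
Throughout the paper the pair $(t,\tau)$ lies in this range.

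\subsection{Main result}

For $\mu>0$ and an integer $k\geq -1$, the norms of \cite{CMM} are
\begin{equation*}
  \norm{u}_{k,\mu}^2
  := \int_0^\infty y^{2(k+1)} (D^k u(y))^2 e^{\mu y}\,dy .
\end{equation*}
Here $D^k u$ is the distributional derivative on $(0,\infty)$ when
$k\geq0$, and $D^{-1}u(y) := -\int_y^\infty u$.

\begin{thm}
  \label{thm:main}
  Let $f$ be a solution of eq.~\eqref{eq:coag} with mass $\rho$.
  Suppose that
  \begin{equation*}
    \int_0^\infty f_0(y) e^{\nu y}\,dy < \infty
    \quad\text{and}\quad
    \norm{f_0}_{k,\nu} < \infty
  \end{equation*}
  for some $\nu>0$ and some integer $k\geq-1$. Then there are $K>0$
  and $0<\mu<2/\rho$, with $\mu$ independent of $k$, such that
  \begin{equation}
    \label{eq:main}
    \norm{f_{t,\tau} - g_\rho}_{k,\mu} \leq \frac{K}{\tau}
  \end{equation}
  for all $(t,\tau)$ as in \eqref{eq:rescaled}. In particular,
  \begin{equation*}
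    \norm{g(t)-g_\rho}_{k,\mu} \leq K e^{-t}
    \quad\text{for all } t\geq0 .
  \end{equation*}
\end{thm}

This contains the global convergence theorem \cite[Theorem 1.6]{CMM},
which gives $Ke^{-\delta t}$ for $\delta<1$ under the additional
hypothesis $f_0'\in L^1$. As in that theorem, the constants can be
computed from the initial datum (see Remark \ref{rem:constants}).

The proof in \cite{CMM} goes through a spectral gap for the linearized
equation in each of these norms, a local stability theorem under an
entropy condition, and a separate $L^2$ estimate which brings the
solution close to the profile. We neither use nor reprove these
intermediate results. Our strategy is the following. Let $\phi$, $\Phi$
and $\Phi_\infty$ be the transforms $\int (1-e^{-zy})u(y)\,dy$ of
$u=f_0$, $f_{t,\tau}$ and $g_\rho$. Eq.~\eqref{eq:coag} simply adds
$t/2$ to $1/\phi$, and this gives
\begin{equation*}
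  \Phi-\Phi_\infty
  = -\frac1\tau\,\Phi\,\Phi_\infty
  \Big( R\Big(\frac z\tau\Big) - \frac{\tau-t}{2} \Big),
  \qquad
  R(w) := \frac{1}{\phi(w)} - \frac{1}{\rho w}.
\end{equation*}
The rate $1/\tau$ is already visible. The other three factors are
bounded on a vertical line in the left half-plane, and by Plancherel's
theorem this is the case $k=-1$. Moreover, these factors are built from
$\phi(z/\tau)$ by sums, products and reciprocals. Their derivatives
therefore obey the same bounds as those of $\phi(z/\tau)$, and this
gives every $k$ at once.

The ingredients have precedents. The explicit solution is classical,
and we use it in the form given in \cite{MP04}. The separation of low
and high frequencies, with the Riemann--Lebesgue lemma for the latter,
is as in \cite{MP05}, and related formulas for $\Phi-\Phi_\infty$ on
the imaginary axis appear in \cite[Section 6]{CMM} and \cite{S}.
Removing the pole of $1/\phi$ and moving into the left half-plane is a
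standard device of renewal theory \cite{St}, and estimating nonlinear
expressions by interpolation with $L^\infty$ goes back to Moser
\cite{Mo}. The authors of \cite{CMM} themselves suggested that a proof
from the explicit solution should be possible, though at the price of
heavy computations. What we add is an arrangement in which those
computations are not needed.

In Section \ref{sec:functional} we prove two general lemmas about the
norms $\norm{\cdot}_{k,\mu}$. In Section \ref{sec:transform} we bound
$R$ and $\Phi$, and in Section \ref{sec:global} we prove Theorems
\ref{thm:main} and \ref{thm:intro}.

\section{Functional identities and inequalities}
\label{sec:functional}

\subsection{Notation}

Integrals in $y$ without limits are taken over $(0,\infty)$. For
$u\in L^1(e^{\mu y}dy)$ we set
\begin{equation*}
  \B u(z) := \int (1-e^{-zy})\,u(y)\,dy ,
\end{equation*}
which is holomorphic for $\re z>-\mu$. We write
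\begin{equation*}
  n := k+1 \geq 0,
  \qquad
  \Gamma := \{ z \in \mathbb{C} \mid \re z = -\mu/2 \},
\end{equation*}
and integrals over $\Gamma$ or its segments are with respect to length.

\subsection{The norms in Laplace variables}

\begin{lem}
  \label{lem:plancherel}
  For $\mu>0$, $k\geq-1$ and $u\in L^1(e^{\mu y}dy)$,
  \begin{equation*}
    \norm{u}_{k,\mu}^2
    = \frac{1}{2\pi} \int_\Gamma \abs{\partial_z^{\,n} (z^k \B u)}^2 ,
  \end{equation*}
  where each side is finite if and only if the other is.
\end{lem}

\begin{proof}
  Write $z=-\mu/2+i\xi$. By Fubini's theorem, $z^{-1}\B u(z)$ is the
  Fourier transform in $\xi$ of $e^{\mu y/2}\int_y^\infty u$, extended
  by zero to $y<0$. So the case $k=-1$ is Plancherel's theorem.

  For $k\geq0$, extend $u$ by zero and consider the distribution
  $T:=y^n D^k u$ on $\RR$. Then
  $e^{\mu y/2}T = y^n (D-\mu/2)^k (e^{\mu y/2}u)$ is tempered, with
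  Fourier transform
  \begin{equation*}
    (-\partial_z)^n \Big( z^k \int e^{-zy}u(y)\,dy \Big)
    = -(-\partial_z)^n (z^k\B u),
  \end{equation*}
  because $\partial_z^{\,n} z^k=0$. Plancherel's theorem gives the
  result, provided that $T$ has no part concentrated at the origin. To
  check this, take $\psi,\chi\in\mathcal{C}_0^\infty(\RR)$ with
  $\chi=1$ near $0$, and put $\chi_\epsilon(y):=\chi(y/\epsilon)$. Then
  \begin{equation*}
    \abs{\langle T,\psi\chi_\epsilon\rangle}
    \leq \norm{u}_{L^1} \norm{D^k(y^{k+1}\psi\chi_\epsilon)}_{L^\infty}
    = O(\epsilon).
  \end{equation*}
  Hence $\langle T,\psi\rangle=\lim_{\epsilon\to0}\langle
  T,\psi(1-\chi_\epsilon)\rangle$. If $\norm{u}_{k,\mu}<\infty$, this
  says that $T$ is the function $y^nD^ku$ on $(0,\infty)$, extended by
  zero.
\end{proof}

\subsection{An interpolation inequality}

We use the Gagliardo--Nirenberg inequality on an interval
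\cite[Lecture II]{N} in the following form: for $1\leq j\leq n$ and a
complex-valued $v\in\mathcal{C}^n([0,1])$,
\begin{equation}
  \label{eq:GN}
  \Vert v^{(j)} \Vert_{L^{2n/j}}
  \leq C_n \Big(
  \norm{v}_{L^\infty}^{1-j/n}\, \Vert v^{(n)} \Vert_{L^2}^{j/n}
  + \norm{v}_{L^\infty} \Big).
\end{equation}

\begin{lem}
  \label{lem:interpolation}
  Let $F$ be holomorphic near $\Gamma$, with $\abs{F}\leq A$ on
  $\Gamma$, and set
  \begin{equation}
    \label{eq:m}
    m(z) := 1 + \sum_{j=1}^n \abs{z^j F^{(j)}(z)}^{1/j}.
  \end{equation}
  Then, for some $C=C(k,\mu,A)$,
  \begin{equation*}
    \int_\Gamma \frac{m^{2n}}{\abs{z}^2}
    \leq C \Big( 1 + \int_\Gamma \abs{\partial_z^{\,n}(z^kF)}^2 \Big).
  \end{equation*}
\end{lem}

\begin{proof}
  For $n=0$ the left side equals $2\pi/\mu$. Let $n\geq1$ and
  $V:=z^kF$. Cut $\Gamma$ at the points with imaginary part
  $0,\pm\mu,\pm2\mu,\pm4\mu,\dots$ On each resulting segment
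  $I=[z_0,z_0+i\ell]$ we have $\ell/2\leq\abs{z}\leq3\ell$, and the sum
  of $1/\ell$ over all segments is $6/\mu$.

  Fix one segment, write $z=z_0+i\ell s$ with $0\leq s\leq1$, and put
  $v(s):=\ell^{-k}V(z)$. Then $\abs{v}\leq3^kA$ and
  $\vert v^{(p)}\vert=\ell^{p-k}\vert V^{(p)}\vert$. Leibniz's rule for
  $F=z^{-k}V$ gives
  $\vert z^jF^{(j)}\vert\leq C\sum_{p=0}^j\vert v^{(p)}\vert$, and so
  \begin{equation*}
    m^{2n} \leq C\Big(1+\sum_{p=1}^n \vert v^{(p)}\vert^{2n/p}\Big).
  \end{equation*}
  By \eqref{eq:GN},
  \begin{equation*}
    \int_I \frac{m^{2n}}{\abs{z}^2}
    \leq \frac{C}{\ell}\Big(1+\int_0^1\vert v^{(n)}\vert^2\,ds\Big)
    = C\Big(\frac1\ell+\int_I \vert V^{(n)}\vert^2\Big).
  \end{equation*}
  Summing over the segments proves the lemma.
\end{proof}

\section{Behavior of the Laplace transform}
\label{sec:transform}

In this section $f$ is a solution with $\int f_0e^{\nu y}<\infty$; no
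regularity is needed. Put $\phi:=\B f_0$ and
\begin{equation*}
  A := \int (2+y+y^2)\,e^{\nu y/2} f_0(y)\,dy .
\end{equation*}
Then $\phi(0)=0$, $\phi'(0)=\rho$, and
\begin{equation}
  \label{eq:A}
  \abs{\phi(w)},\ \abs{\phi'(w)},\ \abs{\phi''(w)} \leq A
  \qquad (\re w\geq-\nu/2).
\end{equation}
We fix the constants
\begin{equation}
  \label{eq:constants}
  r := \min\Big\{\frac\nu2,\frac\rho A\Big\},
  \quad
  \kappa := \inf_{\abs{\xi}\geq r/4} \re\phi(i\xi),
  \quad
  \mu := \min\Big\{\frac r4,\frac{\kappa}{2A},\frac1A\Big\}.
\end{equation}
The function $\re\phi(i\xi)=\int(1-\cos\xi y)f_0(y)\,dy$ is continuous
and positive for real $\xi\neq0$, and it tends to $\int f_0$ at
infinity by the Riemann--Lebesgue lemma. Hence $\kappa>0$. Since
$A>\rho$, we have $0<\mu<1/\rho$.

\begin{lem}
  \label{lem:R}
  Let $R(w):=1/\phi(w)-1/(\rho w)$.
  \begin{enumerate}
  \item If $0<\abs{w}\leq r/2$, then $\phi(w)\neq0$ and
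    $\vert w^jR^{(j)}(w)\vert\leq j!\,A/\rho^2$ for all $j\geq0$.
  \item If $\abs{w}\geq r/2$ and $-\mu\leq\re w\leq0$, then
    $\abs{\phi(w)}\geq\kappa/2$.
  \end{enumerate}
\end{lem}

\begin{proof}
  For $0<\abs{w}\leq r$, Taylor's formula and \eqref{eq:A} give
  \begin{equation*}
    \abs{\phi(w)-\rho w}\leq \frac A2\abs{w}^2\leq\frac\rho2\abs{w}.
  \end{equation*}
  Thus $\abs{\phi(w)}\geq\rho\abs{w}/2$ and $\abs{R(w)}\leq A/\rho^2$.
  The singularity of $R$ at $0$ is therefore removable, and Cauchy's
  estimates on the disc of center $w$ and radius $r/2$ prove the first
  point. In the second, $w$ has imaginary part $\xi$ with
  $\abs{\xi}\geq r/4$, so
  $\re\phi(w)\geq\re\phi(i\xi)-A\mu\geq\kappa/2$.
\end{proof}

\begin{lem}
  \label{lem:Phi}
  The functions $f_{t,\tau}$ and $g_\rho$ belong to $L^1(e^{\mu y}dy)$.
  For $\re z>-\mu$, their transforms $\Phi:=\B f_{t,\tau}$ and
  $\Phi_\infty:=\B g_\rho$ are
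  \begin{equation}
    \label{eq:explicit}
    \Phi(z) = \frac{\tau\,\phi(z/\tau)}{1+\frac t2\,\phi(z/\tau)},
    \qquad
    \Phi_\infty(z) = \frac{\rho z}{1+\frac12\rho z},
  \end{equation}
  and they satisfy $\abs{\Phi}\leq 2A+2$ and $\abs{\Phi_\infty}\leq2$.
\end{lem}

\begin{proof}
  The right side of eq.~\eqref{eq:coag} is continuous in time with
  values in $L^1$. Hence, for any bounded measurable $\psi$, the
  function $X(s):=\int\psi f(s)$ satisfies
  \begin{equation}
    \label{eq:weak}
    X'(s) = \frac12\iint
    \big(\psi(x+y)-\psi(x)-\psi(y)\big) f(s,x)f(s,y)\,dx\,dy .
  \end{equation}
  Take first $\psi(y)=\min\{e^{\mu y/\tau}-1,L\}$ with $L>0$. The
  bracket in \eqref{eq:weak} is at most $\psi(x)\psi(y)$, so
  $X'\leq X^2/2$. Also,
  \begin{equation}
    \label{eq:small}
    X(0)\leq-\phi(-\mu/\tau)\leq A\mu/\tau\leq1/\tau .
  \end{equation}
  It follows that $X(t)\leq(\tau-t/2)^{-1}\leq2/\tau$, and letting
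  $L\to\infty$ shows that $f_{t,\tau}\in L^1(e^{\mu y}dy)$.

  Next take $\psi(y)=1-e^{-zy/\tau}$ with $z>0$. The bracket equals
  $-\psi(x)\psi(y)$, so $X'=-X^2/2$. As $\Phi(z)=\tau X(t)$, this gives
  the formula for $\Phi$ when $z>0$. For $\re z>-\mu$ we have
  $\re\phi(z/\tau)\geq\phi(-\mu/\tau)$ because $f_0\geq0$, so by
  \eqref{eq:small} the denominator $d:=1+\frac t2\phi(z/\tau)$ has
  $\re d\geq1/2$. The formula thus extends to this half-plane by
  analytic continuation. Since $\re d\geq1/2$ means that
  $\abs{d-1}\leq\abs{d}$, and $\tau\leq1+t$,
  \begin{equation*}
    \abs{\Phi}
    \leq \frac{\abs{\phi(z/\tau)}+2\abs{d-1}}{\abs{d}}
    \leq 2A+2 .
  \end{equation*}
  The formula for $\Phi_\infty$ is a direct integration. As
  $\mu<1/\rho$, its denominator also has real part at least $1/2$,
  which gives $\abs{\Phi_\infty}\leq2$ in the same way.
\end{proof}

\section{Global convergence}
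\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Take $\mu$ from \eqref{eq:constants}. All constants $C$ below are
  independent of $t$, $\tau$ and $z$. By Lemma \ref{lem:R},
  $\phi(z/\tau)$ does not vanish on $\Gamma$. There we may take
  reciprocals in \eqref{eq:explicit}:
  \begin{equation}
    \label{eq:reciprocal}
    \frac1{\Phi_\infty} = \frac1{\rho z}+\frac12,
    \qquad
    \frac1\Phi = \frac1{\Phi_\infty}+\frac Q\tau,
    \qquad
    Q(z):=R\Big(\frac z\tau\Big)-\frac{\tau-t}2 .
  \end{equation}
  Consequently,
  \begin{equation}
    \label{eq:identity}
    \Phi-\Phi_\infty = -\frac W\tau,
    \qquad W:=\Phi\,\Phi_\infty\,Q .
  \end{equation}

  \medskip\noindent
  \textbf{Step 1: A majorant from the initial datum.}
  Define $m$ by \eqref{eq:m} with $F(z)=\phi(z/\tau)$. This $F$ is
  bounded by $A$ on $\Gamma$, and it is the transform of
  $\tau f_0(\tau y)$, for which
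  \begin{equation*}
    \norm{\tau f_0(\tau\,\cdot)}_{k,\mu}^2
    = \frac1\tau\norm{f_0}_{k,\mu/\tau}^2
    \leq \norm{f_0}_{k,\nu}^2 .
  \end{equation*}
  Lemmas \ref{lem:plancherel} and \ref{lem:interpolation} then give
  \begin{equation}
    \label{eq:m-bound}
    \int_\Gamma\frac{m^{2n}}{\abs{z}^2}\leq C .
  \end{equation}

  \medskip\noindent
  \textbf{Step 2: Bounds on the derivatives of $W$.}
  Say that a holomorphic function $G$, which may depend on $t$ and
  $\tau$, is \emph{controlled} on a part of $\Gamma$ if on that part
  \begin{equation*}
    \vert z^jG^{(j)}(z)\vert\leq C\,m(z)^j
    \qquad (0\leq j\leq n).
  \end{equation*}
  For $k=-1$ this only means that $G$ is bounded. By Leibniz's rule,
  sums and products of controlled functions are controlled. If $G$ is
  controlled and $\abs{1/G}\leq C$, then $1/G$ is controlled too, by
  induction on $j$ in
  \begin{equation*}
    z^j(1/G)^{(j)}
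    = -\frac1G\sum_{p=1}^j\binom jp\,
    z^pG^{(p)}\; z^{j-p}(1/G)^{(j-p)} .
  \end{equation*}

  The function $R(z/\tau)$ is controlled where $\abs{z}\leq r\tau/2$,
  by the first point of Lemma \ref{lem:R} and because $m\geq1$. Where
  $\abs{z}\geq r\tau/2$, each of its two terms is controlled. Indeed,
  $\phi(z/\tau)$ is controlled by the definition of $m$ and has a
  bounded reciprocal by the second point of that lemma, while
  $\vert z^j\partial_z^j(\tau/z)\vert=j!\,\tau/\abs{z}\leq2\,j!/r$.
  Since $0\leq\tau-t\leq1$, we conclude that $Q$ is controlled on all
  of $\Gamma$.

  The function $1/z$ is also controlled on $\Gamma$, where
  $\abs{z}\geq\mu/2$. By \eqref{eq:reciprocal}, so are $1/\Phi_\infty$
  and $1/\Phi$. Their reciprocals $\Phi_\infty$ and $\Phi$ are bounded
  by Lemma \ref{lem:Phi}, hence controlled. Therefore $W$ is
  controlled on $\Gamma$.

  \medskip\noindent
  \textbf{Step 3: Conclusion.}
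  As $k=n-1$, Leibniz's rule and Step 2 give
  \begin{equation*}
    \abs{\partial_z^{\,n}(z^kW)}
    \leq \frac{C}{\abs{z}}\sum_{j=0}^n\vert z^jW^{(j)}\vert
    \leq \frac{C\,m^n}{\abs{z}}
    \qquad (z\in\Gamma).
  \end{equation*}
  From Lemma \ref{lem:plancherel}, \eqref{eq:identity} and
  \eqref{eq:m-bound} we obtain
  \begin{equation*}
    \norm{f_{t,\tau}-g_\rho}_{k,\mu}^2
    = \frac1{2\pi\tau^2}\int_\Gamma\abs{\partial_z^{\,n}(z^kW)}^2
    \leq \frac C{\tau^2}.
  \end{equation*}
  This is \eqref{eq:main}. The bound for $g$ follows from
  $g(t)=f_{e^t-1,\,e^t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
  If $u\in L^1$ and $\norm{u}_{1,\gamma}<\infty$ for some $\gamma>0$,
  then $u(y)=-\int_y^\infty u'$, and the Cauchy--Schwarz inequality
  gives
  \begin{equation}
    \label{eq:pointwise}
    y^2\abs{u(y)}
    \leq\int_y^\infty x^2\abs{u'(x)}\,dx
    \leq\gamma^{-1/2}e^{-\gamma y/2}\norm{u}_{1,\gamma}.
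  \end{equation}
  For $u=f_0\in L^1$ and $\gamma=\nu$, this shows that
  $\int f_0e^{\nu y/2}<\infty$. So Theorem \ref{thm:main} applies with
  $k=1$ and with $\nu/2$ in place of $\nu$.

  For $t\geq1$, choosing $\tau=t$ in \eqref{eq:main} gives
  \eqref{eq:H1}, and then \eqref{eq:pointwise} gives \eqref{eq:sup}.
  For $0<t<1$ we only need the left sides of \eqref{eq:H1} and
  \eqref{eq:sup} to be bounded. Choosing $\tau=1$ shows that
  $\norm{f(t)}_{1,\mu}\leq C$. The bounds now follow from
  $\norm{g_\rho}_{1,\mu}<\infty$, \eqref{eq:pointwise} and the
  identities
  \begin{gather*}
    \norm{t^2f(t,t\,\cdot)}_{1,\mu t}^2=t\norm{f(t)}_{1,\mu}^2,
    \\
    \sup_{y>0}\,y^2t^2f(t,ty)=\sup_{y>0}\,y^2f(t,y).
    \qedhere
  \end{gather*}
\end{proof}

\begin{rem}
  \label{rem:constants}
  The constant $K$ in Theorem \ref{thm:main} depends only on $k$,
  $\nu$, $\rho$, $A$, $\norm{f_0}_{k,\nu}$ and a positive lower bound
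  for $\kappa$. Such a bound is easy to write down when $f_0\leq B$,
  which holds with $B=\int\abs{f_0'}$ under the hypotheses of
  \cite[Theorem 1.6]{CMM}. Put $N:=\int f_0$ and $L:=2\rho/N$, so that
  $N/2\leq\int_0^Lf_0\leq BL$, and let
  \begin{equation*}
    \eta:=\frac{N}{4B(L+8/r)}\leq\frac12 .
  \end{equation*}
  For $\abs{\xi}\geq r/4$, the set of $y\in(0,L)$ for which $\xi y$ is
  within $\eta$ of $2\pi\mathbb{Z}$ has measure at most $\eta(L+8/r)$.
  The integral of $f_0$ over this set is thus at most $N/4$, and hence
  $\kappa\geq\frac N4(1-\cos\eta)$.
\end{rem}

\begin{rem}
  \label{rem:sharp}
  The solution $f(t,y)=(2+t)^{-2}g_\rho(y/(2+t))$ satisfies the
  hypotheses of both theorems for $\nu<1/\rho$, and
  \begin{equation*}
    \tau^2f(t,\tau y)=\lambda^2g_\rho(\lambda y),
    \qquad \lambda:=\frac{\tau}{2+t}.
  \end{equation*}
  Here $1-\lambda\geq1/(2+t)$, and the derivative of
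  $\lambda^2g_\rho(\lambda y)$ at $\lambda=1$ is the nonzero function
  $2g_\rho+yg_\rho'$. So the rates in Theorems \ref{thm:intro} and
  \ref{thm:main} cannot be improved. The same example with $\tau=t$
  explains the weight in \eqref{eq:H1}: with a fixed weight
  $e^{\mu y}$ the integral diverges whenever $4\lambda/\rho\leq\mu$,
  which is the case for all small $t$.
\end{rem}

\end{document}
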